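\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\J{\mathsf J}
\newcommand\Beh{\mathsf B}
\newcommand\vv{\mathsf v}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\fM{\mathfrak M}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\Coh{\operatorname{Coh}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Rank zero DT invariants without wall-crossing}
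\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Calabi--Yau 3-fold obeying the Bayer--Macr\`i--Toda inequality, Feyzbakhsh has expressed the Donaldson--Thomas invariants of 2-dimensional sheaves with nearly maximal $\ch_3$ through products of rank 1 Donaldson--Thomas and Pandharipande--Thomas invariants.

We give a short proof of her theorem, with the same hypotheses and the same range of summation. The study of walls is replaced by one lemma on classical Harder--Narasimhan filtrations, and the wall-crossing formula by a bijection between sets of extensions.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex projective 3-fold with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$, and $H$ is an ample class for which the Bogomolov--Gieseker conjecture of \cite{BMT,BMS} holds (Conjecture \ref{BG} below). We identify numerical K-theory classes with their Chern characters in $H^*(X,\Q)$, so divisor and curve classes are taken modulo torsion. Our object of study is a class of dimension 2,
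\[
\vv=(0,D,\beta,m),\qquad\text{and we put}\quad n:=D.H^2>0,\quad h:=H^3 .
\]

Write $\J(\vv)$ for the generalised Donaldson--Thomas (DT) invariant \cite{JS} of Gieseker semistable sheaves in this class. Let $\mathrm I_{m',\beta'}$ be the virtual count of subschemes $C\subset X$ of dimension $\le1$ with $[C]=\beta'$ and $\chi(\cO_C)=m'$. Let $\mathrm P_{m',\beta'}$ be the virtual count of Pandharipande--Thomas (PT) stable pairs $s\colon\cO_X\to F$ with $[F]=\beta'$ and $\chi(F)=m'$. Here $F$ is pure of dimension 1 or zero, and the cokernel of $s$ has finite length. Set
\[
Q(\vv):=\frac{n^2}{2h^2}+6\Big(\frac{\beta.H}{n}\Big)^2-\frac{12m}{n},
\]
and let $M(\vv)$ consist of the integral classes $(D',\beta',m')\in H^2\oplus H^4\oplus H^6$ with
\begin{equation}\label{M}
(D'.H^2)^2-h\,D'^2.H+2h\,\beta'.H\le n-2
\qquad\text{and}\qquad m'\le\frac{n(n+h)}{6h^2}.
\end{equation}
This is \cite[Definition 3.4]{F}, with the first inequality multiplied by $2h^2$.

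\begin{Thm}[{Feyzbakhsh \cite[Theorem 1.1]{F}}]\label{main}
\textup{(i)} A slope-semistable sheaf of class $\vv$ can exist only when $Q(\vv)\ge0$.

\noindent\textup{(ii)} Suppose that
\begin{equation}\label{hyp}
h^2Q(\vv)<n+\frac2n-\frac52-\frac2{n^2}.
\end{equation}
Then slope-semistability implies slope-stability for sheaves of class $\vv$, and
\[
\J(\vv)=\big(\#H^2(X,\Z)_{\mathrm{tors}}\big)^2\!\!\!\!
\sum_{\substack{v_1=-e^{D_1}(1,0,-\beta_1,-m_1)\\ v_2=e^{D_2}(1,0,-\beta_2,-m_2)\\ v_1+v_2=\vv\\ (D_i,\,\beta_i,\,(-1)^{i+1}m_i)\in M(\vv)}}\!\!\!\!
(-1)^{\chi(v_2,v_1)-1}\chi(v_2,v_1)\ \mathrm P_{-m_1,\beta_1}\,\mathrm I_{m_2,\beta_2}.
\]
\end{Thm}

A formula of this shape was predicted by Denef and Moore \cite{DM} in their work on the OSV conjecture, and was first obtained by Toda \cite{T1} when $\operatorname{Pic}(X)=\Z H$. Feyzbakhsh and Thomas \cite{FT2} treated certain classes with a single wall in any Picard rank. Under an extra assumption on the polarisation, the range \eqref{hyp} is enlarged in \cite[Appendix A]{AFKPS}.

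All of these proofs follow the class $\vv$ through the space of weak stability conditions. The proof in \cite{F} rests on the wall and chamber structure, the description of the large volume chamber, the Bogomolov inequality for weak semistable complexes, and several results on walls from \cite{FT1,FT3}. It also needs generalised DT invariants for weak stability conditions, constructed in \cite{FT3}, and the Joyce--Song wall-crossing formula for them. The proof given here uses none of these. Apart from Conjecture \ref{BG} and standard facts on sheaves and their moduli, its inputs are the classical Bogomolov inequality and the Behrend function identity \eqref{JS}. The latter is a local statement about two objects, on which the wall-crossing formula itself depends.

\subsection*{Method}
We work in one fixed tilt of $\Coh(X)$. Conjecture \ref{BG} provides \emph{some} destabilising subobject of a sheaf $E$ of class $\vv$. Instead of looking for a wall, we trim this subobject using classical Harder--Narasimhan filtrations (Lemma \ref{trim}). A degree count then gives (i). Under \eqref{hyp} it also gives a sequence $E_2\hookrightarrow E\twoheadrightarrow E_1$, with $E_2$ a twisted ideal sheaf and $E_1$ a twisted dual of a stable pair. The same lemma shows that this sequence is unique, and it leads to a bijection
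\begin{equation}\label{bij}
\bigsqcup_{(E_1,E_2)}\PP\Ext^1(E_1,E_2)\ \longleftrightarrow\
\{\text{stable sheaves of class }\vv\}\ \sqcup\bigsqcup_{(E_1,E_2)}\PP\Ext^1(E_2,E_1).
\end{equation}
Integrating the Behrend function over both sides gives (ii).

The trimming is a variant of Bertram's lemma for surfaces, \cite[Lemma 6.3]{ABCH} and \cite[Lemma 4.7]{AM}, where it serves to compare walls. The choice of tilt is Toda's \cite{T1}, and the degree count is the one made along walls in \cite{FT2,FT3,F}. Lemmas \ref{dual} and \ref{genus} are known, and we include their short proofs.

\subsection*{Outlook}
Remarks \ref{osv} and \ref{quintic} concern the OSV conjecture and the quintic 3-fold. The results of \cite{F} obtained from Joyce--Song pairs (her Method II and the rank 2 formula) are independent of Theorem \ref{main} and are not discussed here.

\section{Weak stability conditions \& Behrend functions}

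For $b\in\R$ put $\ch^{bH}=e^{-bH}\ch$ and
\[
r:=\ch_0,\qquad d:=\ch_1^{bH}.H^2,\qquad t:=2h\,\ch_2^{bH}.H,\qquad \Delta:=d^2-rt .
\]
The discriminant $\Delta$ does not depend on $b$. A sheaf has slope $\mu=d/r$, which is $+\infty$ if $r=0$. We write $\mu^+$ and $\mu^-$ for its largest and smallest Harder--Narasimhan slopes. Conditions on $\mu^\pm$ are vacuous for the zero sheaf. The complexes $E$ with cohomology in degrees $-1,0$ and
\[
\mu^+(\cH^{-1}(E))\le0<\mu^-(\cH^0(E))
\]
form the heart $\cA$ of a bounded t-structure on $D^b(X)$, see \cite{BMT}. Subobjects and quotients are taken in $\cA$ unless we speak of subsheaves. By the long exact sequence of cohomology sheaves, a subobject of a sheaf is a sheaf.

We have $d\ge0$ on $\cA$, and $d$ is an integer on torsion sheaves. A sheaf in $\cA$ has $d=0$ exactly when it lies in the category $\Coh_{\le1}$ of sheaves of dimension $\le1$. It follows that $\Coh_{\le1}$ is closed under subobjects, quotients and extensions in $\cA$. On $\Coh_{\le1}$ we have $t\ge0$, with equality only for sheaves of finite length. Call a complex $E$ \emph{clean} if $\Hom(T,E)=0$ for all $T\in\Coh_{\le1}$. This property passes to subobjects and extensions.

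For $\rho>0$ define
\[
\phi_\rho:=t-\rho^2r,\qquad \nu_\rho:=\phi_\rho/d\quad(\text{or }+\infty\text{ if }d=0).
\]
An object $E\in\cA$ is \emph{$\nu_\rho$-semistable} if $\nu_\rho(A)\le\nu_\rho(E/A)$ for all $0\ne A\subsetneq E$. The slope used in \cite{F} is $\nu_{b,w}=b+\nu_\rho/2h$, where $\rho^2=h^2(2w-b^2)$. So our standing assumption, \cite[Conjecture 2.3]{F}, takes the following form.

\begin{Con}[\cite{BMT,BMS}]\label{BG}
For all $b\in\R$ and $\rho>0$, every $\nu_\rho$-semistable $E\in\cA$ satisfies
\[
6h^2\,d(E)\,\ch_3^{bH}(E)\ \le\ \rho^2\Delta(E)+t(E)^2 .
\]
\end{Con}

\subsection*{Duals of stable pairs}
A \emph{dual PT complex} is a clean complex $E$ with cohomology in degrees $-1,0$ such that $\cH^{-1}(E)$ is a line bundle and $\cH^0(E)\in\Coh_{\le1}$. Its endomorphisms are scalars, because one that vanishes on $\cH^{-1}(E)$ factors through $\cH^0(E)$ and so is zero. The name is justified by the next lemma; compare \cite[Section 3]{T1}.

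\begin{Lem}\label{dual}
Up to isomorphism, dual PT complexes correspond bijectively to line bundles $L$ together with stable pairs $I^\bullet=[\cO_X\to F]$, via $E=L\otimes(I^\bullet)^\vee[1]$.
\end{Lem}
\begin{proof}
We may take $\cH^{-1}(E)=\cO_X$. For $T\in\Coh_{\le1}$ put $T^*:=\mathcal Ext^2(T,\cO_X)$. The lower Ext sheaves vanish, so $\Hom(T,\cO_X[1])=0$ and $\Hom(T,\cO_X[2])=H^0(T^*)$. Dividing $T$ by a subsheaf of finite length does not change $T^*$. On pure 1-dimensional sheaves, $T\mapsto T^*=T^\vee[2]$ is an involutive anti-equivalence \cite[Section 1.1]{HL}.

A complex $E$ with $\cH^{-1}(E)=\cO_X$ and $\cH^0(E)=G\in\Coh_{\le1}$ is therefore classified by $G$ and a section $s$ of $F:=G^*$, and
\[
\Hom(T,E)=\{f\colon T\to G\ :\ f^*(s)=0\}.
\]
Thus $E$ is clean if and only if $G$ is pure of dimension 1 (or zero) and no non-zero map from $F$ to a pure 1-dimensional sheaf kills $s$. The second condition says that $(F,s)$ is a stable pair. Dualising the triangle $G[-2]\to\cO_X\to E[-1]$ then gives $(E[-1])^\vee=I^\bullet$.
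\end{proof}

\subsection*{Behrend function identity}
Let $\fM$ be the stack of complexes on $X$ without negative self-Exts. It is algebraic and locally of finite type, with diagonal of finite type \cite{Lie}. Its Behrend function $\Beh$ is invariant under shifts, duals and twists by line bundles, since these are automorphisms of $\fM$. All integrals below are Euler characteristics weighted by a constructible function.

A moduli scheme $N$ of stable sheaves, ideal sheaves or stable pairs is the base of a $\mathbb C^*$-gerbe which is open in $\fM$. For pairs this follows from \cite[Theorem 2.7]{PT} and $H^1(\cO_X)=0$. Hence $-\Beh$ is the Behrend function of $N$. By \cite{Be,JS}, the integral $\int_N\Beh$ is then
\begin{equation}\label{sign}
-\J(\vv),\qquad-\mathrm I_{m',\beta'},\qquad-\mathrm P_{m',\beta'}
\end{equation}
respectively, provided in the first case that all semistable sheaves of class $\vv$ are stable.

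For $E_1,E_2$ in the heart of any bounded t-structure on $D^b(X)$ we have
\begin{multline}\label{JS}
\int_{\PP\Ext^1(E_1,E_2)}\Beh\ -\int_{\PP\Ext^1(E_2,E_1)}\Beh\\
=(-1)^{\chi(E_2,E_1)}\big(\ext^1(E_1,E_2)-\ext^1(E_2,E_1)\big)\,\Beh(E_1)\,\Beh(E_2),
\end{multline}
where $\Beh$ is evaluated on the middle term of an extension. This combines the two identities of \cite[Theorem 2.6]{T2}, which extend \cite[Theorem 5.11]{JS} from sheaves to complexes.

\section{Destabilising sequences for rank-zero classes}\label{sec3}

In this section $b:=\beta.H/n$, so that
\[
r(\vv)=t(\vv)=0,\qquad d(\vv)=n,\qquad 24h^2\ch_3^{bH}(\vv)=n\big(n^2-2h^2Q(\vv)\big).
\]
Slope-stability of a 2-dimensional sheaf refers to $\ch_2.H/\ch_1.H^2$ and, as usual, includes purity. Thus a sheaf of class $\vv$ is slope-semistable if it is clean and $t(A)\le0$ for all subsheaves $A$. It is slope-stable if moreover $t(A)<0$ whenever $0<d(A)<n$.

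Call $E\in\cA$ \emph{$\rho$-wide} if $\mu^+(\cH^{-1}(E))\le-\rho$ and $\mu^-(\cH^0(E))\ge\rho$. Extensions of $\rho$-wide objects are $\rho$-wide. Put
\[
\|E\|:=r(\cH^{-1}(E))+r(\cH^0(E)),
\]
which is at least $|r(E)|$ and has the same parity. If $T_E$ denotes the torsion subsheaf of $\cH^0(E)$, then every $\rho$-wide $E$ satisfies
\begin{equation}\label{count}
d(E)\ \ge\ \rho\,\|E\|+d(T_E).
\end{equation}

\begin{Lem}\label{trim}
Let $A$ be a subobject of a $\rho$-wide object $E$. Then there is a subobject $A'\subset E$ such that $A'$ and $E/A'$ are $\rho$-wide and $\phi_\rho(A')\ge\phi_\rho(A)$, with equality only if $A'=A$.
\end{Lem}
\begin{proof}
A torsion-free $\mu$-semistable sheaf has $\Delta\ge0$, by the Bogomolov inequality and the Hodge index theorem. If its slope satisfies $|\mu|<\rho$, it therefore has $\phi_\rho\le r(\mu^2-\rho^2)<0$.

Let $G$ be the quotient of $\cH^0(A)$ formed by its Harder--Narasimhan factors with slopes in $(0,\rho)$, and let $A_0$ be the kernel of $A\twoheadrightarrow G$. Let $K\subset\cH^{-1}(E/A_0)$ be formed by the factors with slopes in $(-\rho,0]$, and let $A'\subset E$ be the preimage of $K[1]\subset E/A_0$. Then
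\[
\phi_\rho(A')=\phi_\rho(A)-\phi_\rho(G)-\phi_\rho(K)\ge\phi_\rho(A),
\]
with equality only if $G=K=0$.

The sheaf $\cH^0(A')$ is a quotient of $\cH^0(A_0)=\ker(\cH^0(A)\to G)$, and $\cH^0(E/A')$ is a quotient of $\cH^0(E)$. So both have $\mu^-\ge\rho$. Likewise $\cH^{-1}(E/A')=\cH^{-1}(E/A_0)/K$ and $\cH^{-1}(A')\subset\cH^{-1}(E)$ both have $\mu^+\le-\rho$.
\end{proof}

\begin{Lem}\label{useBG}
Let $E$ be a clean $\rho$-wide object of class $\vv$ with $\phi_\rho(A)\le0$ for all subobjects $A$. Then $4\rho^2\ge n^2-2h^2Q(\vv)$.
\end{Lem}
\begin{proof}
If $A\subset E$ has $d(A)=0$, then $\cH^{-1}(A)=0$ by wideness. So $A\in\Coh_{\le1}$, and $A=0$ as $E$ is clean. Since $\phi_\rho(E)=0$, we get $\nu_\rho(A)\le0\le\nu_\rho(E/A)$ for all $0\ne A\subsetneq E$. Now apply Conjecture \ref{BG}.
\end{proof}

Consider the following condition on an object $E$ of class $\vv$:
\begin{equation}\tag{$*_\rho$}
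E\text{ is clean and $\rho$-wide, and each $A\subset E$ with $\phi_\rho(A)>0$ has }r(A)>0.
\end{equation}
A slope-semistable sheaf satisfies it for every $\rho$. Indeed, a subobject $A$ with $r(A)\le0$ is a torsion sheaf, so the torsion-free sheaf $\cH^{-1}(E/A)\subset A$ vanishes. Then $A$ is a subsheaf of $E$ and $\phi_\rho(A)=t(A)\le0$.

Suppose $E$ satisfies $(*_\rho)$ and $4\rho^2<n^2-2h^2Q(\vv)$. Lemmas \ref{useBG} and \ref{trim} give an exact sequence $A\hookrightarrow E\twoheadrightarrow B$ of $\rho$-wide objects with $\phi_\rho(A)>0$. By $(*_\rho)$ and \eqref{count},
\begin{equation}\label{key}
r(A)=-r(B)\ge1\qquad\text{and}\qquad n\ \ge\ \rho\big(\|A\|+\|B\|\big)+d(T_A)+d(T_B)\ \ge\ 2\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
If $Q(\vv)<0$, we can choose $\rho$ with $n^2<4\rho^2<n^2-2h^2Q(\vv)$. A slope-semistable sheaf of class $\vv$ would then contradict \eqref{key}.
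\end{proof}

From now on we assume \eqref{hyp}. It is equivalent to
\begin{equation}\label{rho0}
4\rho_0^2<n^2-2h^2Q(\vv),\qquad\text{where}\quad 2\rho_0:=n-1+\tfrac2n .
\end{equation}

\begin{Def}\label{adm}
A couple $(E_1,E_2)$ is \emph{admissible} if $E_1$ is a dual PT complex, $E_2$ is a torsion-free sheaf of rank one, $\ch(E_1)+\ch(E_2)=\vv$ and $\Delta(E_i)\le n-2$ for $i=1,2$. For such a couple, exact sequences in $\cA$ of the form
\[
E_2\hookrightarrow E\twoheadrightarrow E_1\qquad\text{and}\qquad E_1\hookrightarrow E\twoheadrightarrow E_2
\]
are called sequences \emph{of type $+$} and \emph{of type $-$} for $E$, respectively.
\end{Def}

Whenever objects $E_1,E_2$ of ranks $-1,1$ have classes adding up to $\vv$, their degrees $d_i:=d(E_i)$ satisfy
\begin{equation}\label{di}
d_1+d_2=n,\qquad \Delta(E_i)=d_i^2-t(E_2).
\end{equation}
For an admissible couple write $\ch(E_i)=(-1)^ie^{D_i}(1,0,-\beta_i,-m_i)$. The class $\beta_i$ is effective or zero, so the Hodge index theorem gives
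\begin{equation}\label{disc}
\Delta(E_i)=(D_i.H^2)^2-h\,D_i^2.H+2h\,\beta_i.H\ \ge\ 2h\,\beta_i.H\ \ge\ 0 .
\end{equation}

\begin{Prop}\label{exist}
An object $E$ of class $\vv$ satisfying $(*_{\rho_0})$ has a sequence of type $+$.
\end{Prop}
\begin{proof}
By \eqref{rho0} we can take $A\hookrightarrow E\twoheadrightarrow B$ as in \eqref{key} with $\rho=\rho_0$. The number $\|A\|+\|B\|$ is even and $4\rho_0>n$, so $\|A\|=\|B\|=1$. Since $n-2\rho_0<1$, also $T_A,T_B\in\Coh_{\le1}$. Thus $A$ is a sheaf of rank one, $K:=\cH^{-1}(B)$ has rank one, and $\cH^0(B)=T_B$.

Next we make the quotient clean. Let $L$ be the line bundle $K^{\vee\vee}$. Then $L/K\in\Coh_{\le1}$ is a subobject of $K[1]\subset B$, and the quotient $B'=B/(L/K)$ has $\cH^{-1}(B')=L$ and $\cH^0(B')=T_B$. As $L[1]$ is clean, the subobjects of $B'$ lying in $\Coh_{\le1}$ embed in the coherent sheaf $T_B$. So there is a maximal one, and the quotient $E_1$ of $B'$ by it is a dual PT complex.

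The kernel $E_2$ of $E\twoheadrightarrow E_1$ contains $A$, with $E_2/A\in\Coh_{\le1}$. It is therefore a sheaf of rank one whose torsion has dimension $\le1$. Being clean, it is torsion-free. Finally $t(E_2)\ge t(A)>\rho_0^2$, while $d_1=d(B)$ and $d_2=d(A)$ are both at least $\rho_0$. By \eqref{di},
\[
\Delta(E_i)<(n-\rho_0)^2-\rho_0^2=n(n-2\rho_0)=n-2. \qedhere
\]
\end{proof}

For the converse we apply Lemma \ref{trim} to the two factors.

\begin{Lem}\label{factors}
Let $(E_1,E_2)$ be admissible. Then $t(E_2)>0$, and for $\rho:=\sqrt{t(E_2)}$ both $E_i$ are $\rho$-wide objects of $\cA$. Every subobject $A\subset E_i$ has $\phi_\rho(A)\le0$, with equality only if $A=0$ or $E_i/A$ is a sheaf of finite length.
\end{Lem}
\begin{proof}
By \eqref{disc} we have $0\le\Delta(E_i)\le n-2$. Then \eqref{di} gives $n|d_1-d_2|=|\Delta(E_1)-\Delta(E_2)|<n$, so $2d_i>n-1>0$. Hence
\[
d_i^2\ \ge\ t(E_2)\ \ge\ d_i^2-(n-2)\ >\ (d_i-1)^2,
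\]
that is, $t(E_2)>0$ and $\rho\le d_i<\rho+1$. In particular $E_i$ lies in $\cA$ and is $\rho$-wide, and $\phi_\rho(E_i)=0$. Moreover $d_i<3\rho$. For $n\ge3$ this holds because $2\rho>d_1+d_2-2\ge1$, and for $n=2$ we have $\Delta(E_i)=0$ and $d_i=\rho$.

Suppose $\phi_\rho(A)\ge0$, and take $A'$ from Lemma \ref{trim}. By \eqref{count} the odd number $\|A'\|+\|E_i/A'\|$ is less than 3, so it is 1. Thus one of $A'$ and $E_i/A'$ is a torsion sheaf $T$. It has $d(T)\le d_i-\rho<1$, so $T\in\Coh_{\le1}$. If $T=A'$, then $A'=0$ because $E_i$ is clean. If $T=E_i/A'$, then $\phi_\rho(A')=-t(T)\le0$. Either way $\phi_\rho(A')\le0\le\phi_\rho(A)$. This forces $A=A'$ and $\phi_\rho(A)=0$, and in the second case $T$ has finite length.
\end{proof}

\begin{Prop}\label{structure}\leavevmode
\begin{enumerate}
\item[(a)] An object $E$ has at most one sequence of each type, in the sense that the subobject is unique.
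\item[(b)] $E$ has a sequence of type $+$ if and only if it is a slope-semistable sheaf of class $\vv$ or has a sequence of type $-$. These two cases exclude each other, and in the first $E$ is slope-stable.
\item[(c)] Every admissible couple has $\Hom(E_1,E_2)=\Hom(E_2,E_1)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose $E$ has a sequence of either type, and let $\rho$ be as in Lemma \ref{factors}. Then $E$ is clean and $\rho$-wide. By intersection and projection, a subobject $A\subset E$ induces subobjects $A_i\subset E_i$ with $\ch(A)=\ch(A_1)+\ch(A_2)$. So Lemma \ref{factors} gives
\begin{equation}\label{sub}
\phi_\rho(A)\le0,\quad\text{with equality only if each $A_i$ is zero or of finite colength in $E_i$.}
\end{equation}

(a) In type $-$, the quotient $E_2$ is $\cH^0(E)/T_E$, so it is determined by $E$. Now take two sequences of type $+$ with subobjects $E_2$ and $E_2'$. By \eqref{sub} we have $t(E_2')-t(E_2)=\phi_\rho(E_2')\le0$, and by symmetry equality holds. For $A=E_2'$ we have $r(A_1)+r(A_2)=1$, so \eqref{sub} forces $A_1=0$. Thus $E_2'\subset E_2$, and by symmetry $E_2'=E_2$.

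(b) Suppose $E$ has a sequence of type $+$. Put $L=\cH^{-1}(E_1)$ and $G=\cH^0(E_1)$. In the exact sequence of sheaves
\[
0\to\cH^{-1}(E)\to L\to E_2\to\cH^0(E)\to G\to0,
\]
the map $L\to E_2$ is injective or zero.

If it is injective, $E$ is a clean sheaf, and each subsheaf $A$ has $t(A)=\phi_\rho(A)\le0$. In case of equality, $r(A_1)+r(A_2)=0$ shows that the $A_i$ are both zero or both of finite colength. Then $d(A)\in\{0,n\}$. So $E$ is slope-stable.

If it is zero, then $T_E$ embeds in $G$. The torsion-free sheaf $E_2':=\cH^0(E)/T_E$ contains $E_2$ with quotient $G/T_E\in\Coh_{\le1}$. The kernel $E_1'$ of $E\twoheadrightarrow E_2'$ is clean, with cohomology sheaves $L$ and $T_E$. By \eqref{di} we have $\Delta(E_i')=\Delta(E_i)-t(G/T_E)\le n-2$. So $E_1'\hookrightarrow E\twoheadrightarrow E_2'$ is a sequence of type $-$.

Conversely, Proposition \ref{exist} applies to slope-semistable sheaves. Suppose instead that $E$ has a sequence of type $-$. Then $\cH^{-1}(E)\ne0$, so $E$ is not a sheaf. By \eqref{sub}, Lemma \ref{useBG} and \eqref{rho0} we have $\rho>\rho_0$. Hence $E$ is $\rho_0$-wide, and
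\[
\phi_{\rho_0}(A)=\phi_\rho(A)+(\rho^2-\rho_0^2)\,r(A)
\]
can be positive only when $r(A)>0$. So $E$ satisfies $(*_{\rho_0})$, and Proposition \ref{exist} applies again.

(c) The graph of a map in either direction defines a sequence of the corresponding type for $E_1\oplus E_2$. By (a) it equals the graph of the zero map.
\end{proof}

\section{Counting extensions}

We first check that the second condition in \eqref{M} is automatic. The inequality \eqref{cast} below is \cite[Proposition 8.3]{FT1}.

\begin{Lem}\label{genus}
Every admissible couple has $(D_i,\beta_i,(-1)^{i+1}m_i)\in M(\vv)$ for $i=1,2$, and only finitely many such classes occur.
\end{Lem}
\begin{proof}
Let $C\subset X$ have dimension $\le1$ and put $\delta:=2h\,[C].H$. In this paragraph only, take $b=-1/h$. Then $d$ is integer valued and $d(I_C)=1$. A non-zero subobject $A\subset I_C$ is a clean sheaf, so $d(A)=1$ and $\nu_\rho(I_C/A)=+\infty$. Thus $I_C$ is $\nu_\rho$-semistable for all $\rho$. As $\rho\to0$, Conjecture \ref{BG} becomes $1-3\delta-6h^2\chi(\cO_C)\le(1-\delta)^2$, that is,
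\begin{equation}\label{cast}
-\chi(\cO_C)\ \le\ \frac{\delta(\delta+1)}{6h^2}.
\end{equation}

Now take an admissible couple. The first condition in \eqref{M} is $\Delta(E_i)\le n-2$, and \eqref{disc} gives $2h\,\beta_i.H\le n$. The sheaf $E_2$ is a twist of an ideal sheaf $I_C$, and $-m_2=-\chi(\cO_C)$. The stable pair of $E_1$ has $m_1=-\chi(F)\le-\chi(\cO_{C'})$, where $\cO_{C'}$ is the image of $s$. So \eqref{cast} bounds both $m_1$ and $-m_2$ by $n(n+1)/6h^2$, which gives the second condition.

Since $0<d_i<n$, the degrees $D_i.H^2$ are bounded. By \eqref{disc} and the Hodge index theorem there are then finitely many $D_i$, and finitely many effective $\beta_i$. These determine $m_1-m_2$ through $\ch_3(\vv)$, while $m_1$ and $-m_2$ are bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
The statement on stability is contained in Proposition \ref{structure}(b). It follows that the Gieseker semistable sheaves of class $\vv$ are exactly the slope-stable ones. Let $N$ be their moduli scheme.

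As $H^1(\cO_X)=H^2(\cO_X)=0$, each $D_i$ is the class of exactly $\#H^2(X,\Z)_{\mathrm{tors}}$ line bundles. By Lemmas \ref{dual} and \ref{genus}, the admissible couples are therefore the points of the following scheme $Z$ of finite type. For each $(v_1,v_2)$ in the sum of Theorem \ref{main}, take the product of the space of stable pairs with invariants $(\beta_1,-m_1)$ and the Hilbert scheme with invariants $(\beta_2,m_2)$. Then $Z$ is the disjoint union of $(\#H^2(X,\Z)_{\mathrm{tors}})^2$ copies of each of these products.

Stratify $Z$ into finitely many affine varieties over which all the relative Ext sheaves between the two universal objects are free. Let $Y_+$ and $Y_-$ be the disjoint unions of the resulting projective bundles, with fibres $\PP\Ext^1(E_1,E_2)$ and $\PP\Ext^1(E_2,E_1)$ respectively. The tautological extensions define morphisms $Y_\pm\to\fM$.

The automorphisms of $E_1$ and $E_2$ are scalars. So by Proposition \ref{structure}(a), the points of $Y_\pm$ correspond bijectively to the isomorphism classes of objects with a non-split sequence of type $\pm$. If one sequence for $E$ splits, then $E\cong E_1\oplus E_2$ is not a sheaf and both of its sequences split. Hence Proposition \ref{structure}(b) gives the bijection \eqref{bij} between $Y_+$ and $N\sqcup Y_-$.

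This bijection matches isomorphic objects. Its graph is thus the image of a finite type fibre product over $\fM$, in which $N$ is replaced by its gerbe. So the graph is constructible, and the bijection preserves the integral of $\Beh$. With \eqref{sign} we get
\[
-\J(\vv)=\int_N\Beh=\int_{Y_+}\Beh-\int_{Y_-}\Beh .
\]
By Serre duality and Proposition \ref{structure}(c), $\ext^1(E_1,E_2)-\ext^1(E_2,E_1)=\chi(v_2,v_1)$. Integrating along the fibres of $Y_\pm\to Z$ and using \eqref{JS}, we obtain
\[
-\J(\vv)=\int_Z(-1)^{\chi(v_2,v_1)}\chi(v_2,v_1)\,\Beh(E_1)\,\Beh(E_2).
\]
By \eqref{sign}, the integral of $\Beh(E_1)\Beh(E_2)$ over each product in $Z$ is $\mathrm P_{-m_1,\beta_1}\mathrm I_{m_2,\beta_2}$. This is the required formula.
\end{proof}

\begin{Rem}\label{osv}
The passage from Theorem \ref{main} to the OSV conjecture in \cite[Section 4]{F} uses two sharper estimates on the contributing classes. One is \eqref{cast}. The other is $\Delta(E_i)\le n\big(n-\sqrt{n^2-2h^2Q(\vv)}\,\big)$. It follows from $\Delta(E_i)\le(n-\rho)^2-\rho^2$, with $\rho$ as in Lemma \ref{factors}, by applying Lemma \ref{useBG} to $E_1\oplus E_2$.
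\end{Rem}

\begin{Rem}\label{quintic}
Let $X$ be a quintic 3-fold or a $(2,4)$ complete intersection, with hyperplane class $H$. Then Conjecture \ref{BG} is known whenever $\rho>h/2$ or $b\in\Z$ \cite{Li,Liu}. If $D=kH$ with $k\ge2$, every $\rho$ at which it is applied in Section \ref{sec3} exceeds $n/2-1>h/2$. In Lemma \ref{genus} we may take $b=-1$, since $d$ then has values in $h\Z$. This replaces the right side of \eqref{cast} by $\delta(\delta+h^2)/6h^3$, which is at most $n(n+h)/6h^2$ for $\delta\le n$. So for these classes the proof is unconditional; compare \cite[Lemma 3.7]{F}.
\end{Rem}

\end{document}
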